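\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{{\sf p}}
\newcommand{\Op}{O_{\P}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Universality classes for first passage percolation\\ on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the hopcount $H_n$, the number of edges on the optimal path between two vertices of the complete graph, for an arbitrary continuous distribution of the edge weights. The Laplace transform of the weights defines a parameter $s_n$. Outside a set of $n$ of arbitrarily small logarithmic density there are three behaviours: $H_n$ is tight when $s_n\log n$ is bounded, it is asymptotic to $s_n\log(n/s_n^3)$ when $1/\log n\ll s_n\ll n^{1/3}$, and it has order $n^{1/3}$ for larger $s_n$. Under a non-lattice condition we also prove a central limit theorem in the whole range $(\log n)^{-1/2}\ll s_n\ll n^{1/3}$. The exceptional set is necessary: there is a single weight distribution for which every probability law on the line is a subsequential limit of the normalized hopcount. To first order, this solves the problem of Bhamidi and van der Hofstad \cite{BH12} of identifying the universality classes of the model.
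\end{abstract}

\section{Introduction and Results}

A network that carries traffic is specified by its links and by the cost of using each of them. Traffic follows cheapest routes, and the shape of these routes is very sensitive to the distribution of the costs. If all costs are comparable, a cheapest route has few links. If they are spread over many orders of magnitude, it pays to make long detours around a single expensive link, and the network ceases to be a small world \cite{BBCHS03}. Simulations and scaling arguments suggest that the cost distribution affects the length of optimal routes through one parameter only \cite{CLHS06}.

The basic model for this question is {\bf first passage percolation on the complete graph} $K_n$ with vertex set $\{1,\dots,n\}$. The edges receive independent weights $X_e$ with a continuous distribution function $F_n$ on $(0,\infty)$, and a path $\p$ has weight
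\[
w(\p)=\sum_{e\in\p}X_e .
\]
Almost surely, a unique path from vertex $1$ to vertex $2$ has minimal weight. We write $W_n$ for its weight and $H_n$ for its number of edges, the {\bf hopcount}.

For exponential weights the hopcount is close to $\log n$ \cite{Jan99,HHM01}. Bhamidi and van der Hofstad \cite{BH12} considered the powers $E^s$ of an exponential variable $E$ and proved a central limit theorem with mean $s\log n$ and variance $s^2\log n$. They proposed the program of identifying the universality classes of edge weights on $K_n$. Together with Hooghiemstra \cite{BHH13}, they showed that $H_n$ is tight for negative powers of $E$, and asked whether a diverging hopcount always obeys a central limit theorem or whether further classes exist. One candidate is the behaviour of the minimal spanning tree, where distances have order $n^{1/3}$ \cite{ABGM17}.

Eckhoff, Goodman, van der Hofstad and Nardi \cite{EGHN13} attached an effective exponent $s_n$ to a smooth weight distribution and argued heuristically that it determines the class. They proved that $H_n/(s_n\log n)\to1$ in probability for two families with $s_n\log n\to\infty$ and $s_n^2\log n\to0$. In \cite{EGHN20a,EGHN20b} they treated $s_n\to\infty$ with $s_n=o(n^{1/3})$, and obtained a central limit theorem with asymptotic mean $s_n\log(n/s_n^3)$. There the quantile function of the weights must be asymptotically a power near the level $1/n$ and must obey derivative bounds. Dey and Kim \cite{DK26} recently extended the results for fixed $s$ to weights with an approximate power law at zero and to many other graphs.

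Each of these results prescribes the shape of the lower tail of the weights. In this article we classify the hopcount for \emph{every} continuous weight distribution.

Limits refer to $n\to\infty$, possibly along a sequence of integers, and \emph{whp} means with probability tending to one. We write $Y_n=\Op(a_n)$ if $Y_n/a_n$ is tight, and $Y_n=\Theta_\P(a_n)$ if $a_n/Y_n$ is tight as well. A measure $\alpha$ on $[0,\infty)$ is identified with its distribution function $\alpha(t)=\alpha([0,t])$, which vanishes for $t<0$. Its Laplace transform is $\hat\alpha(\theta)=\int e^{-\theta x}\alpha(dx)$, and $\alpha^{*k}$ is its $k$-fold convolution.

\subsection{Results}

Let $X$ have the law of the edge weights on $K_n$, and let $\varphi(\lambda)=-\log\E[e^{-\lambda X}]$. This function is concave and increases from $0$ to $\infty$. Define $\lambda_n$ and $s_n$ by
\begin{equation}\label{defsn}
\varphi(\lambda_n)=\log n,\qquad s_n=\frac1{\lambda_n\varphi'(\lambda_n)}.
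\end{equation}
By concavity, $s_n\ge1/\log n$.

\begin{theorem}\label{main}{\bf (The three universality classes)}
Let $F_n=F$ be any continuous distribution function on $(0,\infty)$, and let $\eta>0$. There is a set $\cN\subset\N$ with
\[
\limsup_{N\to\infty}\frac1{\log N}\sum_{n\le N,\ n\notin\cN}\frac1n\le\eta
\]
such that the following holds along every sequence $n\to\infty$ in $\cN$.\\
(a) If $s_n\log n$ is bounded, then $H_n$ is tight.\\
(b) If $s_n\log n\to\infty$ and $s_n=o(n^{1/3})$, then
\begin{equation}\label{lln}
\frac{H_n}{s_n\log(n/s_n^3)}\toP1 .
\end{equation}
If in addition $s_n\to0$, then $\lambda_nW_n/\log n\toP1$.\\
(c) If $\liminf s_n/n^{1/3}>0$, then $H_n=\Theta_\P(n^{1/3})$.\\
In particular, $H_n=\Theta_\P\big(s_n\log(1+n^{1/3}/s_n)\big)$ along $\cN$.
\end{theorem}

If the hypothesis of (b) holds along all integers, a diagonal argument gives \eqref{lln} along a set of logarithmic density one. The set $\cN$ is explicit, and its definition also makes sense for weights that depend on $n$.

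\begin{definition}{\bf (Regularity)}
Let $\kappa\ge16$. A distribution $F$ is \emph{$\kappa$-regular at $n$} if the following two conditions hold.
\begin{itemize}
\item[(R1)] If $s_n\le n^{1/3}$, then $\varphi'(e^{-t}\lambda_n)\le(1+\sqrt{\kappa t})\,\varphi'(e^{t}\lambda_n)$ for all $t\in[n^{-1/2},1/\kappa]$.
\item[(R2)] $\log(nF(2x))\le\kappa\max\{\log(nF(x)),\,1/s_n,\,n^{-1/3}\}$ for all $x>0$.
\end{itemize}
A sequence $(F_n)$ is \emph{regular} if there is a $\kappa$ such that each $F_n$ is $\kappa$-regular at $n$.
\end{definition}

\begin{theorem}\label{regthm}{\bf (Weights that depend on $n$)}
Statements (a)--(c) of Theorem~\ref{main} hold for every regular sequence $(F_n)$.
\end{theorem}

Theorem~\ref{main} follows from this and Proposition~\ref{count}, which shows that any fixed $F$ is $\kappa$-regular outside a set of upper logarithmic density $O(1/\kappa)$.

To describe fluctuations, let $\xi_n$ have the law of $\lambda_nX$ under the probability measure $ne^{-\lambda_nX}d\P$. Its mean is $1/s_n$, and we write $\sigma_n^2$ for its variance. We use the following non-lattice condition.
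\begin{itemize}
\item[(N)] For every $a<\infty$ there is a $c>0$ such that, for large $n$,
\[
1-|\E e^{i\omega\xi_n}|\ge c\min\{(\sigma_n^2+1/s_n)\,\omega^2,1\}\qquad\text{for all }|\omega|\le a .
\]
\end{itemize}

\begin{theorem}\label{clt}{\bf (Central limit theorem)}
Let $(F_n)$ be regular and satisfy (N). If $s_n^2\log n\to\infty$ and $s_n=o(n^{1/3})$, then
\begin{equation}\label{clteq}
\frac{H_n-s_n\log(n/s_n^3)}{\sqrt{\sigma_n^2s_n^3\log(n/s_n^3)}}\overset{d}{\longrightarrow}{\rm N}(0,1).
\end{equation}
\end{theorem}

\begin{corollary}\label{concave}{\bf (Nonincreasing densities)}
Every sequence of distributions with nonincreasing densities on $(0,\infty)$ is regular. If $F_n=F$ has a nonincreasing density, then the set $\cN$ in Theorem~\ref{main} can be chosen so that \eqref{clteq} holds along every sequence in $\cN$ with $s_n=o(n^{1/3})$.
\end{corollary}

The last result shows that no classification can hold for all $F$ and all $n$.

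\begin{theorem}\label{wild}{\bf (Exceptional $n$)}
There is a continuous distribution $F$, not depending on $n$, such that every probability law on $\{2,3,\dots\}$ is the limit law of $H_n$ along some subsequence. Consequently, every probability law on $\R$ is a subsequential limit of $(H_n-a_n)/b_n$ for suitable $a_n,b_n\to\infty$, and there is no sequence $(h_n)$ with $H_n=\Theta_\P(h_n)$.
\end{theorem}

\subsection{Discussion}

We first compare \eqref{defsn} with the parameters used earlier. If $F(x)=x^{1/s}$ on $[0,1]$, then $\xi_n$ is a Gamma$(1/s)$ variable conditioned to be at most $\lambda_n$. If we ignore the conditioning, then $s_n=s$, $\sigma_n^2=1/s$ and $|\E e^{i\omega\xi_n}|=(1+\omega^2)^{-1/(2s)}$. Thus (N) holds uniformly in $s$, and \eqref{clteq} has the mean and variance found in \cite{BH12,EGHN20b}. In general, $\lambda_n$ is the Malthusian parameter of a branching process with reproduction measure $nF$. The analogous parameter and tilted law govern first passage percolation on sparse random graphs \cite{BHH17}.

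The formula in \eqref{lln} has a simple explanation when $s_n\ge1$. The ball around a vertex grows by a factor $e^{1/s_n}$ per generation. When it has $m$ vertices, this growth competes with random fluctuations of relative size $m^{-1/2}$, and with the loss of a fraction $m/n$ of the available vertices. Growth dominates for $s_n^2\ll m\ll n/s_n$, and crossing this range takes $s_n\log(n/s_n^3)$ generations. Two facts, valid for all weight distributions, show that nothing else contributes. A ball with $m=O(n^{2/3})$ vertices has height $\Op(\sqrt m)$, and two balls with $m$ and $m'$ vertices meet as soon as $m(m')^2\gg n^2$.

The regularity conditions exclude a sudden supply of edges that are just too heavy to be seen by $s_n$. Condition (R1) concerns the middle of the path. Condition (R2) concerns its ends, where the path may be forced to use heavier edges. A fixed distribution cannot have such a supply just ahead of most levels $1/n$, which is why few $n$ are exceptional.

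Several ingredients are borrowed. Stopping the two explorations at size about $s_n^2$ follows the freezing procedure of \cite{EGHN20a,EGHN20b}. Deducing the hopcount from an upper bound on the weight and a first moment is the method of \cite{EGHN13}. The time change in Lemma~\ref{clock} is a form of Sellke's construction for epidemics \cite{Sel83}, and Proposition~\ref{poisson} uses Harris' inequality in the manner of \cite{BS89}. Proposition~\ref{height} is similar in spirit to universal height bounds for random trees \cite{ABHK}. Exceptional sets of small logarithmic density are familiar from Wiman--Valiron theory \cite{Hay74}, and Theorem~\ref{wild} is an analogue of Doeblin's universal laws \cite[Section XVII.9]{Fel71}.

The regimes now stand as follows.

{\bf (i) $s_n\log n$ bounded:} This is the class of the graph distance, with examples in \cite{BHH13,EGHN13}. We prove tightness in general but do not identify the limit law.

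{\bf (ii) $s_n\log n\to\infty$ and $s_n^2\log n$ bounded:} The first order asymptotics of \cite{EGHN13} hold for all regular weights.

{\bf (iii) $s_n^2\log n\to\infty$ and $s_n=o(n^{1/3})$:} This is the range in which \cite{EGHN13,EGHN20b} prove or predict a central limit theorem, and Theorem~\ref{clt} covers it by one argument. Without (N) we obtain only \eqref{lln}. Lattice weights are known to behave differently on sparse random graphs \cite{DSS}.

{\bf (iv) $s_n$ at least of order $n^{1/3}$:} The hopcount has the same order as in the minimal spanning tree. We do not study its limit law.

\subsection{Outline}

Section~\ref{sec:explore} contains estimates on the growth and the height of balls. Section~\ref{sec:moments} sets up moment methods for paths between two balls. Both sections apply to arbitrary weights. In Section~\ref{sec:regular} we show that most $n$ are regular and use regularity to bound the number of edges leaving a ball. Theorems~\ref{regthm} and~\ref{clt} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{wild} in Section~\ref{sec:wild}.

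\section{The exploration process}\label{sec:explore}

In this section and the next, $F$ is any continuous distribution on $(0,\infty)$ and $C$ denotes absolute constants. Put
\[
\nu=nF,\qquad \rho=-n\log(1-F)\ge\nu .
\]
Consider a complete graph on $n'\le n$ vertices with a source vertex. List the vertices in order of their distances $0=T_1<T_2<\cdots$ from the source. The optimal paths to the first $m$ vertices form a weighted tree, the \emph{ball of size $m$}. Its \emph{radius} is $T_m$, its \emph{height} is the largest number of edges on these paths, and the \emph{age} of its $i$th vertex is $T_m-T_i$. We write $R_1(m)$ and $R_2(m)$ for the radii of the balls around $1$ and $2$ in $K_n$. Let
\[
Z(t)=\#\{i:T_i\le t\},\qquad \Lambda(t)=\sum_i\rho(t-T_i)\ge\nu*Z(t).
\]

\subsection{Growth and collision of balls}

\begin{lemma}\label{clock}{\bf (Time change)}
Given the ball of size $j$, the edges with an endpoint outside the ball are independent. An edge from the $i$th vertex to the outside has law $F$ conditioned to exceed $T_j-T_i$, and edges between outside vertices have law $F$. Moreover,
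\[
\Lambda(T_{j+1})-\Lambda(T_j)=\frac n{n'-j}E_j\qquad(1\le j<n'),
\]
where the $E_j$ are independent exponential variables with mean one.
\end{lemma}

\begin{proof}
The ball takes a given value exactly when certain conditions on the edges inside it hold and, for each $i\le j$, every edge from its $i$th vertex to the outside exceeds $T_j-T_i$. This gives the first claim. Hence the conditional probability that $T_{j+1}>t$ is
\[
\exp\Big(-\frac{n'-j}n\sum_{i\le j}\big[\rho(t-T_i)-\rho(T_j-T_i)\big]\Big),\qquad t\ge T_j .
\]
This function decreases continuously from $1$ to $0$, which gives the second claim.
\end{proof}

If $j\le m\le n/4$ and $n'\ge n-m$, it follows that
\begin{equation}\label{meanvar}
0\le\E\Lambda(T_j)-(j-1)\le4m^2/n,\qquad {\rm Var}\,\Lambda(T_j)\le4m .
\end{equation}
For $m\le n^{2/3}$, Kolmogorov's inequality therefore gives
\begin{equation}\label{Delta}
\Delta:=\sup_{t\le T_m}|\Lambda(t)-Z(t)|=\Op(\sqrt m).
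\end{equation}

\begin{lemma}\label{collision}{\bf (Collision)}
If $m\ge2$ and $m+m'\le n/2$, then
\[
\P\big(W_n>R_1(m)+R_2(m')\big)\le\frac{Cn^2}{m(m')^2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the vertex set of the ball of size $m'$ around $2$. On the event in question, the ball of size $m$ around $1$ avoids $S$. It then coincides with the ball of size $m$ around $1$ in $K_n\setminus S$, so the two explorations give the same value of $\Lambda(T_m)$.

Given $S\not\ni1$, the weights in $K_n\setminus S$ are independent with law $F$. By Lemma~\ref{clock}, the two versions of $\Lambda(T_m)$ have means $\sum_{j<m}n/(n-j)$ and $\sum_{j<m}n/(n-m'-j)$, and variances at most $4m$. The means differ by at least $(m-1)m'/n$. If the two versions are equal, one of them deviates from its mean by at least half this amount. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{growth}{\bf (Growth)}
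Let $0<\delta\le1/4$, $n'\ge(1-\delta)n$ and $1\le m\le\delta n$. With probability at least $1-1/(m\delta^2)$,
\[
Z(T_m+t)\ge\min\{\delta n,\ me^{-4\delta k}\nu^{*k}(t)\}\qquad\text{for all }t\ge0,\ k\ge0 .
\]
\end{lemma}

\begin{proof}
The averages $(E_1+\dots+E_j)/j$ form a reversed martingale. By the maximal inequality, with the stated probability they are at most $1+\delta$ for all $j\ge m$. On this event, whenever $j=Z(t)\in[m,\delta n]$,
\[
\nu*Z(t)\le\Lambda(T_{j+1})\le\frac{1+\delta}{1-2\delta}\,j\le e^{4\delta}Z(t).
\]
Suppose that $Z(T_m+t)\le\delta n$. Then
\[
Z(T_m+t')\ge e^{-4\delta}\int_0^{t'}Z(T_m+t'-x)\,\nu(dx)\qquad\text{for all }t'\in[0,t].
\]
Iterate this $k$ times and use $Z(T_m)=m$.
\end{proof}

\begin{proposition}\label{upper}{\bf (Upper bound for $W_n$)}
Let $0<\delta\le1/4$ and $2\le m\le\delta n$. If $me^{-4\delta k}\nu^{*k}(t)\ge\delta n$ for some $k$, then
\[
\P\big(W_n>R_1(m)+R_2(m)+t\big)\le C/(m\delta^2).
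\]
\end{proposition}

\begin{proof}
Let $m'=\lfloor\delta n\rfloor$. By Lemma~\ref{growth}, $R_2(m')\le R_2(m)+t$ outside an event of probability $1/(m\delta^2)$. Now apply Lemma~\ref{collision}.
\end{proof}

\subsection{The height of a ball}

\begin{proposition}\label{height}{\bf (Height bound)}
For $m\le n/4$, the ball of size $m$ in $K_n$ has height at least $k$ with probability at most $C\exp\big(m^3/n^2-k/(12\sqrt m)\big)$.
\end{proposition}

\begin{proof}
Consider the branching process in which each individual has children at the ages of a Poisson process with intensity $\rho$, and list the individuals in order of birth. Both here and in $K_n$, given the first $j$ steps, the next vertex arrives in $dt$ as a child of the $i$th with probability
\[
r\,e^{-r(\Lambda(t)-\Lambda(T_j))}\rho(dt-T_i),
\]
where $r=1$ for the branching process and $r=r_j=1-j/n$ for $K_n$. The likelihood ratio of the first $m$ steps therefore has second moment $\prod_{j<m}r_j^2/(2r_j-1)\le e^{m^3/n^2}$. By the Cauchy--Schwarz inequality, it suffices to prove that in the branching process
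\begin{equation}\label{bpheight}
\P(\text{one of the first $m$ individuals is in generation }k)\le Ce^{-k/(6\sqrt m)}.
\end{equation}
This event involves at most $m$ children of each of $m$ individuals. By truncating $\rho$ and passing to the limit, we may assume that $\rho$ has finite mass.

Let $\beta=1/m$ and $f(y)=1-e^{-y}$. Mark each individual independently with probability $f(\beta)$, and let $G(t)$ be the probability that a marked individual is born by time $t$. Call an individual a \emph{$k$-target} if it is marked or belongs to generation $k$. Let $G_k(t)$ be the probability that a $k$-target is born by time $t$. Let $P_k(t)$ be the probability that, in addition, the first $k$-target belongs to generation $k$. Decomposing at the first generation gives, for $t\ge0$,
\begin{gather*}
G=f(\psi)\quad\text{with }\psi:=\beta+\rho*G,\qquad G_{k+1}=f(\beta+\rho*G_k),\\
P_{k+1}(t)=\int_0^te^{-\beta-\rho*G_k}\,d(\rho*P_k)\le\int_0^te^{-\psi}\,d(\rho*P_k).
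\end{gather*}
The inequality holds because $G_k\ge G$. The function $\psi$ is continuous and nondecreasing, with $\psi(0)=\beta$.

\emph{Step 1: $G_{k_0}\le2G$ for some $k_0\le1+16/\sqrt\beta$.} Suppose that $G_k\le aG$ with $2\le a\le2/\beta$. This holds for $k=0$ with $a=2/\beta$. Put $w=\sqrt{a\beta}\le\sqrt2$ and $a'=a(1-w/8)\ge1$. We have $G_{k+1}\le f(a\psi-(a-1)\beta)$. Where $a\psi\le w$, the argument of $f$ is at most $a(1-w/2)\psi$, so $G_{k+1}\le a'f(\psi)$ by concavity. Where $a\psi\ge w$,
\[
G_{k+1}\le f(a\psi)=f(a\psi/2)(1+e^{-a\psi/2})\le\tfrac a2f(\psi)(1+e^{-w/2})\le a'f(\psi).
\]
Thus $G_{k+1}\le a'G$. Replacing $a$ by $a'$ increases $1/w$ by at least $1/16$, so $a$ falls below $2$ within the stated number of steps.

\emph{Step 2: geometric decay of $P_k$.} Let $h(y)=2-\sqrt\beta/(y+\sqrt\beta)$, an increasing function with values in $[1,2]$. Suppose that $P_k\le c\,f(\psi)h(\psi)$. By Step 1 this holds for $k=k_0$ with $c=2$. Since $h(\psi)$ is nondecreasing, $\rho*P_k\le c(\psi-\beta)h(\psi)$. Integration by parts shows that $\int_0^te^{-\psi}dQ$ is monotone in the function $Q$ when $Q(0)=0$. Hence, with $y=\psi(t)$,
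\begin{align*}
\frac{P_{k+1}(t)}c&\le\int_\beta^ye^{-u}\,d\big[(u-\beta)h(u)\big]\\
&=f(y)h(y)-f(\beta)h(\beta)-\int_\beta^ye^{-u}(e^u-1-u+\beta)h'(u)\,du .
\end{align*}
Now $e^u-1-u+\beta\ge u^2/2+\beta\ge(u+\sqrt\beta)^2/3$, while $h'(u)=\sqrt\beta/(u+\sqrt\beta)^2$. The two subtracted terms therefore add up to at least $\sqrt\beta f(y)/3\ge\sqrt\beta f(y)h(y)/6$. So the bound holds for $k+1$ with constant $(1-\sqrt\beta/6)c$.

We conclude that $P_k(\infty)\le Ce^{-k\sqrt\beta/6}$ for all $k$. Given the event in \eqref{bpheight}, the first $m$ individuals are all unmarked with probability $e^{-1}$, and then the first $k$-target is in generation $k$. This proves \eqref{bpheight}.
\end{proof}

\section{Moment methods for paths between two balls}\label{sec:moments}

Let $1\le m=o(n^{2/3})$, and let $\cB_1$ be the ball of size $m$ around $1$. By symmetry it contains vertex $2$ with probability at most $m/n$, and we disregard this event. Let $\cB_2$ be the ball of size $m$ around $2$ in $K_n\setminus\cB_1$. The radii are $r_1=R_1(m)$ and $r_2\ge R_2(m)$. We write $x_v$ for the age of a vertex $v$ in its ball, and $\cF$ for the $\sigma$-field generated by the two balls.

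A \emph{connection} is a self-avoiding path $\p$ from some $u\in\cB_1$ to some $v\in\cB_2$ whose inner vertices lie outside both balls. Its \emph{excess} is $w(\p)-x_u-x_v$. Distances from the source increase along an optimal path. Hence the optimal path from $1$ to $2$ consists of a path in the tree $\cB_1$, the connection of least excess, and a path in the tree $\cB_2$. Let $Y_n$ be the excess of this connection and $J_n$ its number of inner vertices. By Proposition~\ref{height}, applied to $K_n$ and $K_{n-m}$,
\begin{equation}\label{decomp}
W_n=r_1+r_2+Y_n,\qquad J_n<H_n\le J_n+\Op(\sqrt m).
\end{equation}

Define the \emph{exit measures}
\[
\Pi_i(t)=\sum_{v\in\cB_i}\frac{\nu(x_v+t)-\nu(x_v)}{1-F(x_v)},\qquad t\ge0 .
\]
Let $M_j(t)$ be the expected number, given $\cF$, of connections with $j$ inner vertices and excess at most $t$. By Lemma~\ref{clock},
\begin{equation}\label{Mj}
M_0(t)=\frac1n\sum_{v\in\cB_2}\Pi_1(t+x_v),\qquad
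M_j(t)=\frac{(n-2m)_j}{n^{j+1}}\;\Pi_1*\nu^{*(j-1)}*\Pi_2(t)\quad(j\ge1),
\end{equation}
where $(a)_j=a(a-1)\cdots(a-j+1)$. For any set $I$ of integers, Markov's inequality gives
\begin{equation}\label{first}
\P(J_n\in I,\ Y_n\le t\mid\cF)\le M_I(t):=\sum_{j\in I}M_j(t).
\end{equation}
For the central limit theorem we also need a lower bound. Put $M=\sum_{j\ge1}M_j$, $V=\sum_{k\ge0}\nu^{*k}$ and $V_i=\Pi_i*V$.

\begin{proposition}\label{poisson}{\bf (Poisson approximation)}
Let $I\subset\{1,2,\dots\}$, and let $t\ge0$ be $\cF$-measurable with $M(t)\le n/4$. Then
\[
\P(J_n\in I\mid\cF)\ge\int_0^te^{-M(y)}M_I(dy)-M_0(t)-\frac{2M(t)^3}n-\mathcal E(t),
\]
where
\[
n^2\mathcal E(t)=\int V_2(t-y)^2V_1(dy)+\int V_1(t-y)^2V_2(dy)+\iint V(t-y-y')^2V_1(dy)V_2(dy').
\]
\end{proposition}

\begin{proof}
We condition on $\cF$. At a cost of $M_0(t)$ we may delete the edges between the balls. Contract each ball to a single vertex, and subtract $x_v$ from the weight of every edge that leaves a ball at $v$. The resulting multigraph has independent positive weights, and the excess of a connection is now its weight.

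Fix a connection $\p$ and condition on its edge weights. Let $y\le t$ be its weight, and let $y_1<\dots<y_j$ be the weights of its initial segments up to the inner vertices. A \emph{shortcut} is a path between two vertices of $\p$ that has no edge and no further vertex in common with $\p$, and that is lighter than the corresponding segment of $\p$. If there is no shortcut, then $\p$ is optimal, as one sees by cutting a competing path at its visits to $\p$.

Every connection has weight at most $y$ with probability $q\le M(t)/(n-2m)\le2M(t)/n\le1/2$, by symmetry among the outside vertices. By Harris' inequality and $1-q\ge e^{-q-q^2}$, the probability that no shortcut joins the two ends of $\p$ is at least $e^{-M(y)}-2M(t)^2/n$. The expected number of all other shortcuts is at most
\begin{equation}\label{shortcuts}
\frac1n\Big[\sum_iV_2(y-y_i)+\sum_iV_1(y_i)+\sum_{i<i'}V(y_{i'}-y_i)\Big].
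\end{equation}

Now integrate over the edge weights of $\p$ and sum over $\p$. The expected number of connections of weight at most $t$ with a distinguished inner vertex at $y_i\in dz$ is at most $n^{-1}V_1(dz)V_2(t-z)$. So the first sum in \eqref{shortcuts} contributes at most the first term of $\mathcal E(t)$, and the second sum is symmetric. For two distinguished inner vertices with $y_i\in dz$ and $y-y_{i'}\in dz'$, the corresponding bound is $n^{-1}V_1(dz)V_2(dz')V(t-z-z')$. This gives the third term.
\end{proof}

\section{Regular weight distributions}\label{sec:regular}

We write $\mu=1/s_n$, $\xi=\xi_n$ and $D=\log\nu$. Multiplying all weights by a constant changes neither $H_n$ nor $s_n$, and it preserves regularity. When $n$ is given we may therefore assume that $\lambda_n=1$. Then $\xi$ has law $e^{-x}\nu(dx)$, and for all $y\ge0$
\begin{equation}\label{elem}
D(y)\le y,\qquad \nu(y)-1\le\int_0^yx\,\nu(dx)\le\mu e^y,\qquad y(1-\nu(y))\le\mu .
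\end{equation}
The first two statements follow from $\int_0^ye^{-x}\nu(dx)\le1$ and $1-e^{-x}\le x$. The third follows from $\P(\xi\le y)\le\nu(y)$.

\subsection{Most $n$ are regular}

\begin{proposition}\label{count}{\bf (Size of the exceptional set)}
There is an absolute constant $C$ such that, for every continuous $F$, $\kappa\ge16$ and $N\ge2$, the sum of $1/n$ over all $n\le N$ at which $F$ is not $\kappa$-regular is at most $C(1+\kappa^{-1}\log N)$.
\end{proposition}

\begin{proof}
Here $n$ varies, so we do not normalize $\lambda_n$.

\emph{Condition (R1).} For $0<t\le1$,
\begin{equation}\label{avg}
\int_0^{\lambda_N}\big[\varphi'(e^{-t}\lambda)-\varphi'(e^t\lambda)\big]d\lambda
=e^t\varphi(e^{-t}\lambda_N)-e^{-t}\varphi(e^t\lambda_N)\le3t\log N .
\end{equation}
The integral of $\varphi'$ over $[\lambda_{n-1},\lambda_n]$ lies between $1/n$ and $1/(n-1)$. If $s_n\le n^{1/3}$, concavity therefore gives
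\begin{equation}\label{spacing}
1-\lambda_{n-1}/\lambda_n\le s_n/(n-1)\le2n^{-2/3}.
\end{equation}
Suppose that (R1) fails at $n$ for some $t$, and that $n$ exceeds a suitable absolute constant. Then $\lambda_{n-1}\ge e^{-t}\lambda_n$. Among the numbers $t_i=2^{2-i}/\kappa$, $i\ge0$, choose one with $2t\le t_i\le4t$. For $\lambda\in[\lambda_{n-1},\lambda_n]$, monotonicity gives $\varphi'(e^{-t_i}\lambda)>(1+\sqrt{\kappa t})\varphi'(e^{t_i}\lambda)$, and hence
\[
\varphi'(e^{-t_i}\lambda)-\varphi'(e^{t_i}\lambda)\ge\tfrac14\sqrt{\kappa t_i}\,\varphi'(\lambda).
\]
By \eqref{avg}, the sum of $1/n$ over these $n$ is at most $12\sum_i\sqrt{t_i/\kappa}\,\log N\le C\kappa^{-1}\log N$.

\emph{Condition (R2).} For $i\in\mathbb Z$ with $F(2^i)>0$, put $\vartheta_i=-\log F(2^i)$ and $\ell_i=\vartheta_i-\vartheta_{i+3}$. We claim that if (R2) fails at $n\le N$, then for some $i$
\begin{equation}\label{cover}
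\vartheta_i\le1+\log N\qquad\text{and}\qquad\max\{|\log n-\vartheta_i|,1/n\}\le16\ell_i/\kappa .
\end{equation}
For a given $i$, the integers $n$ satisfying \eqref{cover} contribute at most $48\ell_i/\kappa$ to the sum. The relevant $\ell_i$ add up to at most $3(1+\log N)$. So the claim implies the proposition.

Let (R2) fail at $x$, and choose $u$ with $\nu(u)=1$. Note that $D(2^i)=\log n-\vartheta_i$. If $x\ge2u$, take $x/2<2^i\le x$. Then $0\le D(2^i)\le D(x)$ and
\[
\ell_i\ge D(2x)-D(x)\ge(\kappa-1)\max\{D(x),1/n\},
\]
which gives \eqref{cover}.

If $x<2u$, then $D(4u)>\kappa\max\{\mu,1/n\}$. The first two statements in \eqref{elem}, applied to the weights $\lambda_nX_e$, force $4\lambda_nu\ge\max\{1,D(4u)\}$. The third then gives
\[
1-\nu(u/2)\le\frac{2\mu}{\lambda_nu}\le\frac8\kappa\min\{D(4u),1\}\le\frac12 .
\]
Take $u/2\le2^i<u$. Then $0\le-D(2^i)\le(16/\kappa)\min\{D(4u),1\}$ and $\ell_i\ge D(4u)$, so \eqref{cover} holds again.
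\end{proof}

\begin{proof}[Proof of Corollary~\ref{concave}, given Theorem~\ref{clt}]
Let $F$ have a nonincreasing density. For any $\lambda$, the laws with densities proportional to $e^{-x}F'(x/\lambda)$ and $xe^{-x}F'(x/\lambda)$ are stochastically dominated by the Gamma$(1)$ and Gamma$(2)$ laws. Hence $\lambda\varphi'\le1$ and $-\lambda\varphi''\le2\varphi'$, and also $\E\xi^2\le2\mu$. In particular $s_n\ge1$ and $\varphi'(e^{-t}\lambda)\le e^{4t}\varphi'(e^t\lambda)$, which gives (R1) with $\kappa=64$.

For (R2), let $\lambda_n=1$ and $\nu(u)=1$. Concavity gives $\nu(2x)-1\le3(\nu(x)-1)$ for $x\ge2u$, and so $D(2x)\le3D(x)$. By \eqref{elem}, $\nu(4u)-1\le e^4\mu$ if $u\le1$, and $\nu(4u)-1\le6(1-\nu(u/2))\le12\mu$ if $u>1$. Thus (R2) holds with $\kappa=64$.

Next, (N) holds if $\E\xi^2\ge\mu/(2\kappa)$ for a fixed $\kappa$. Indeed, with $a=1/(4\kappa)$ we then have $a\mu\le\E[\xi^2;\xi>a]\le2\nu'(a)$. So the density of $\xi$ is at least $c\mu$ on $[0,a]$, and $1-|\E e^{i\omega\xi}|\ge c'\mu\min\{\omega^2,1\}$. Since $\sigma_n^2\le2\mu$, this gives (N).

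Finally, fix $F$ and consider those $8\le n\le N$ with $s_n\le n^{1/3}$ and $\E\xi^2<\mu/(2\kappa)$. For them $\varphi'(\kappa\lambda_n)/\varphi'(\lambda_n)\ge\E[\xi e^{-\kappa\xi}]/\mu\ge1/2$. By \eqref{spacing}, it follows that $\varphi'(\lambda)\le8\varphi'(\kappa\lambda)$ on $[\lambda_{n-1},\lambda_n]$. The sum of $1/n$ over these $n$ is thus at most $8\varphi(\kappa\lambda_N)/\kappa\le8\kappa^{-1}\log(\kappa N)$. We take $\kappa$ large and remove them from $\cN$.
\end{proof}

\subsection{Estimates for the distribution function}

From here to the end of Section~\ref{sec:proofs}, $F_n$ is $\kappa$-regular at $n$, $\lambda_n=1$, and $n$ is large. Constants $c,C>0$ may depend on $\kappa$. Let $S_k$ be a sum of $k$ independent copies of $\xi$. Then
\[
\nu^{*k}(t)=\E[e^{S_k};S_k\le t],\qquad\hat\nu(\theta)=\E e^{(1-\theta)\xi}=e^{\varphi(1)-\varphi(\theta)} .
\]
We also put $g=(\nu-1)^+$.

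Suppose that $s_n\le n^{1/3}$, and let $\eta>0$. By (R1), for every sufficiently small fixed $\alpha>0$ we have $|\varphi'-\mu|\le\eta\mu$ on $[1-\alpha,1+\alpha]$. Thus
\begin{equation}\label{tilt}
\hat\nu(1-\alpha)\le e^{\alpha(1+\eta)\mu},\qquad\hat\nu(1+\alpha)\le e^{-\alpha(1-\eta)\mu}.
\end{equation}
Chernoff's bound gives $\P(|S_k-k\mu|\ge2\eta k\mu)\le2e^{-\alpha\eta k\mu}$, so that
\begin{equation}\label{wlln}
S_k/(k\mu)\toP1\qquad\text{whenever }k\mu\to\infty .
\end{equation}
With $\theta_0=e^{-1/\kappa}$, condition (R1) also gives $\varphi'(\theta_0)\le2\mu$. Using \eqref{elem}, we obtain
\begin{equation}\label{tail}
\E[\xi e^{(1-\theta_0)\xi}]=\hat\nu(\theta_0)\varphi'(\theta_0)\le2\mu e^{2\mu},\qquad g(y)\le2\mu e^{2\mu+\theta_0y}.
\end{equation}

For any $s_n$, iterating (R2) gives, with $p=\log_2\kappa$,
\begin{equation}\label{doubling}
D(yx)\le\kappa y^p\max\{D(x),\mu,n^{-1/3}\}\qquad(x>0,\ y\ge1).
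\end{equation}

\begin{lemma}\label{scale}
For $\max\{\mu,n^{-1/3}\}\le\gamma\le1$, let $b=b(\gamma)=\min\{x\ge1:D(x)\ge\gamma\}$. Then, for all $k\ge1$,
\[
D(b)\le e\gamma,\quad\ \int_0^bx\,\nu(dx)\le C\gamma b,\quad\ \nu^{*k}(Ck\gamma b)\ge\tfrac12e^{k\gamma},\quad\ b(\gamma)\le C\gamma^{1/p}b(1).
\]
\end{lemma}

\begin{proof}
By \eqref{elem}, $1-\mu\le\nu(1)\le1+e\mu$. Since $b=1$ or $D(b)=\gamma$, the first bound follows. The integral is at most $e\mu+b(\nu(b)-\nu(1))\le C\gamma b$. The third bound is Markov's inequality for a sum of $k$ independent variables with law $\nu|_{[0,b]}/\nu(b)$. The last follows from $1\le D(b(1))\le\kappa(b(1)/b)^pe\gamma$.
\end{proof}

\subsection{The exit measures}

Let $\delta=\delta_n$ satisfy $n\delta^3\to\infty$ and one of the following conditions:
\[
\text{(I)}\ \ \mu\le\delta\to0;\qquad\qquad\text{(II)}\ \ \delta=\min\{\mu,1\}\text{ is bounded away from }0 .
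\]
Fix $A\ge1$, and apply the construction of Section~\ref{sec:moments} with
\[
m=\lceil A\delta^{-2}\rceil .
\]
Then $m=o(n^{2/3})$ and $m=o(\delta n)$. Bounds written with $\Op$ may depend on $A$, whereas $c$ and $C$ do not.

\begin{proposition}\label{exit}{\bf (Bounds on the exit measures)}
For every fixed $q>1$ there are a constant $C$ and an $\cF$-measurable $\Xi=\Op(e^{C\mu})$ such that, for all $t\ge0$ and $i=1,2$,
\[
\Pi_i(t)\le\frac\Xi\delta\Big(1+\frac{g(qt)}\delta\Big),\qquad
M_0(t)\le\frac\Xi{n\delta^3}\Big(1+\frac{g(qt)}\delta\Big).
\]
\end{proposition}

\begin{proof}
We will show that each of the two balls satisfies, for every fixed $y\ge1$,
\begin{equation}\label{ages}
\nu(T_m)=\Op(1),\qquad\sum_vg(yx_v)=\Op(e^{C\mu}/\delta).
\end{equation}
This suffices. Indeed, $\nu\ge(1-F)\rho$ and \eqref{Delta} then give
\[
\sum_v\nu(x_v)\ge(1-F(T_m))\Lambda(T_m)\ge m-\Op(\sqrt m).
\]
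Hence, whp and for all $t\ge0$, $\Pi_i(t)\le2\sum_vg(x_v+t)+\Op(1/\delta)$. Choose $y$ with $2/y+1/q=1$. Then $g(x+x'+t)\le g(yx)+g(yx')+g(qt)$, and both claims follow from \eqref{Mj} and \eqref{ages}.

For fixed $j$, the radius $T_j$ is at most the $j$th smallest edge weight at the source, so $\nu(T_j)=\Op(1)$. In case (II), $m$ is bounded and \eqref{ages} follows from \eqref{doubling}. We now assume (I).

\emph{The radius.} For $2^i\le m$, put $\gamma_i=2^{-i/3}\ge m^{-1/3}\ge\delta$. Apply Lemma~\ref{growth} with $2^i$ and $\gamma_i/8$ in place of $m$ and $\delta$, and with $k=\lceil3/\gamma_i\rceil$. Together with Lemma~\ref{scale}, it shows that $T_{2^{i+1}}-T_{2^i}\le Cb(\gamma_i)$ outside an event of probability $64\cdot2^{-i/3}$. Sum over $i\ge i_0$ and use the last bound in Lemma~\ref{scale}. With probability at least $1-C2^{-i_0/3}$ we obtain
\[
T_m\le T_{2^{i_0}}+Cb(1).
\]
Since $D(b(1))\le e$ and $i_0$ is arbitrary, \eqref{doubling} yields $\nu(T_m)=\Op(1)$.

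\emph{The ages.} Let $b=b(\delta)$ and write $\nu=\nu_0+g$. Here $\nu_0=\min\{\nu,1\}$ is a probability distribution, with mean at most $C\delta b$ by Lemma~\ref{scale}. Put $Q(t)=\sum_ig(t-T_i)$. Since $\Lambda\ge\nu*Z$,
\[
Z(t)\ge\nu_0*Z(t)+Q(t)-\Delta\qquad(t\le T_m).
\]
Iterate this $k=\lceil1/\delta\rceil$ times. Markov's inequality gives $\nu_0^{*i}(C_1b)\ge1/2$ for all $i<k$ and a constant $C_1$. As $Q$ is nondecreasing, we find
\[
m\ge\tfrac k2\,Q(T_m-C_1b)-k\Delta .
\]
By \eqref{Delta}, this says that $\sum_vg(x_v-C_1b)=\Op(1/\delta)$. By \eqref{doubling} and $\nu(T_m)=\Op(1)$, we have $g(2yx)\le\Op(1)(g(x)+\delta)$ uniformly in $x\le T_m$. Also $g(2yC_1b)=O(\delta)$. Therefore
\[
\sum_vg(yx_v)\le\sum_v\big[g(2y(x_v-C_1b))+g(2yC_1b)\big]=\Op(1/\delta+m\delta)=\Op(1/\delta).\qedhere
\]
\end{proof}

\section{Proofs for regular sequences}\label{sec:proofs}

In Sections~\ref{ss:weight}--\ref{ss:clt} we assume that $s_n=o(n^{1/3})$, and we set
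\[
\delta=\min\{\mu,1\},\qquad L=\log(n\delta^3),\qquad m=\lceil A\delta^{-2}\rceil .
\]
Then $L\to\infty$, $\mu\le L$ and $L\sim\log(n/s_n^3)$. By passing to subsequences, we may assume that (I) or (II) holds. Fix $q>1$ with $\theta_1:=q\theta_0<1$. By Proposition~\ref{exit} and \eqref{tail}, there is an $\cF$-measurable $\Xi=\Op(e^{C\mu})$ such that, for $t\ge0$ and $\theta\ge(1+\theta_1)/2$,
\begin{equation}\label{exitexp}
\Pi_i(t)\le\Xi\delta^{-1}e^{\theta_1t},\qquad\hat\Pi_i(\theta)\le\Xi/\delta,\qquad M_0(t)\le\Xi e^{\theta_1t-L}.
\end{equation}
With \eqref{Mj} this gives
\begin{equation}\label{chernoff}
M_j(t)\le\Xi^2\delta\,e^{\theta t-L}\,\hat\nu(\theta)^{j-1}\qquad(j\ge1).
\end{equation}

\subsection{The weight}\label{ss:weight}

\begin{proposition}\label{weight}{\bf (Upper bound for the excess)}
For $\zeta\in(0,1)$ and $A\ge2$,
\[
\limsup_{n\to\infty}\P\big(Y_n>(1+\zeta)L+\mu\big)\le C/(A\zeta^2).
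\]
\end{proposition}

\begin{proof}
Let $t=(1+\zeta)L+\mu$ and $k=\lceil(1+\zeta/2)L/\mu\rceil$, so that $L\le k\mu\le3L$. By \eqref{wlln}, whp $(1+\zeta/3)L\le S_k\le t$. Hence $\nu^{*k}(t)\ge\frac12e^{(1+\zeta/3)L}$. For $\delta'=\zeta\delta/100$ we have $4\delta'k\le\zeta L/8$, and so
\[
me^{-4\delta'k}\nu^{*k}(t)\ge\delta^{-2}e^L\ge\delta'n .
\]
Apply Proposition~\ref{upper} with $\delta'$, and recall that $r_i\ge R_i(m)$.
\end{proof}

\subsection{The hopcount to first order}

\begin{proof}[Proof of Theorem~\ref{regthm} (a) and (b)]
Fix $\eta\in(0,1/2)$, and choose $\alpha\le(1-\theta_1)/2$ so that \eqref{tilt} holds. Put $\zeta=\alpha\eta/4$ and $t=(1+\zeta)L+\mu$.

For the upper bound, use \eqref{chernoff} with $\theta=1+\alpha$. We have $1-\hat\nu(1+\alpha)\ge c\alpha\delta$ and $(1-\eta)(1+4\eta)\ge1+\eta$. Therefore
\[
\sum_{j-1\ge(1+4\eta)L/\mu+C_2}M_j(t)\le\frac C\alpha\,\Xi^2\exp\Big(2\mu-\frac{\alpha C_2\mu}2-\frac{\alpha\eta L}2\Big).
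\]
If the constant $C_2$ is large enough, the right-hand side tends to zero in probability. By \eqref{decomp}, \eqref{first} and Proposition~\ref{weight},
\begin{equation}\label{hopupper}
H_n\le(1+4\eta)L/\mu+\Op(1/\delta)
\end{equation}
outside an event of probability $C/(A\zeta^2)+o(1)$. In case (a), $L/\mu$ and $1/\delta$ are bounded. As $A$ is arbitrary, $H_n$ is tight.

In case (b) we have $\mu=o(L)$ and $1/\delta=o(L/\mu)$. For the lower bound, use \eqref{chernoff} with $\theta=1-\alpha$. Since $(1+\eta)(1-2\eta)\le1-\eta$ and $\theta_1(1+\zeta)<1$,
\[
\sum_{0\le j\le(1-2\eta)L/\mu}M_j(t)\le\Xi e^{\theta_1t-L}+L\,\Xi^2e^{\mu-\alpha\eta L/2}\toP0 .
\]
So $H_n\ge(1-2\eta)L/\mu$ outside an event of probability $C/(A\zeta^2)+o(1)$. Combine this with \eqref{hopupper}, let $A\to\infty$, and then let $\eta\to0$. This proves \eqref{lln}.

Suppose finally that also $\mu\to\infty$. Then $L=\log n$ and $m$ is constant. By \eqref{wlln} with $k=1$, we have $\nu(2\mu)\ge\frac12e^{\mu/2}\to\infty$, so whp $r_1+r_2\le4\mu=o(L)$. Proposition~\ref{weight} now gives the upper bound on $W_n$. For the lower bound, \eqref{exitexp} and \eqref{chernoff} with $\theta=1+\alpha$ give
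\[
\sum_{j\ge0}M_j((1-\alpha)L)\le\Xi e^{-(1-\theta_1)L}+\frac C\alpha\,\Xi^2e^{-\alpha^2L}\toP0 ,
\]
and $\alpha$ can be taken arbitrarily small.
\end{proof}

\subsection{The central limit theorem}\label{ss:clt}

Assume the hypotheses of Theorem~\ref{clt}, so that $(1+\mu)^2=o(L)$. Write $\sigma=\sigma_n$ and
\[
k_n=L/\mu,\qquad B^2=k_n\sigma^2 .
\]
Letting $\omega\to0$ in (N) gives $\sigma^2\ge c\mu$. By \eqref{tail},
\begin{equation}\label{lindeberg}
\E[\xi^2;\xi>y]\le C\mu e^{2\mu-cy},
\end{equation}
and hence $\sigma^2\le C\mu(1+\mu)$. It follows that $1+\mu=o(B)$, $B=o(L)$ and $k_n\ge\sqrt L$. Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{renewal}
We have $\hat V(2)\le C/\delta$, and $V(t)\le Ce^t/\delta$ for all $t$. If $t=L+o(B)$ and $z\in(-\infty,\infty]$, then
\[
\sum_{k\le k_n+zB/\mu}\nu^{*k}(t)=(\Phi(z)+o(1))\,e^t/\mu .
\]
\end{lemma}

\begin{proof}
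By \eqref{tilt}, $\hat\nu(2)\le e^{-c\mu}$, so $\sum_k\E e^{-S_k}=\hat V(2)\le C/\delta$. The walk $(S_k)$ therefore spends expected time at most $C/\delta$ in $[0,1]$, and by the Markov property in any unit interval. This gives the bound on $V$.

We next derive a local limit theorem by Stone's method \cite{Sto65}. Let $k_n/8\le k\le2k_n$. By \eqref{lindeberg} and $1+\mu=o(B)$, the sums $S_k$ satisfy Lindeberg's condition. On every fixed bounded interval, (N) gives
\[
|\E e^{i\omega S_k}|\le e^{-cB^2\omega^2}+e^{-ck_n},\qquad\text{where }Be^{-ck_n}\to0 .
\]
Let $f$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence show that, uniformly in $k$ and $x\in\R$,
\begin{equation}\label{llt}
\E f(S_k-x)=\frac{e^{-(x-k\mu)^2/(2k\sigma^2)}}{\sqrt{2\pi k\sigma^2}}\int f+o(1/B).
\end{equation}
The indicator of a bounded interval lies between two such functions whose integrals are arbitrarily close. So \eqref{llt} holds for these indicators, and then for the directly Riemann integrable function $f(y)=e^y\mathbf 1_{\{y\le0\}}$. For this $f$, the left-hand side is $e^{-x}\nu^{*k}(x)$ and $\int f=1$.

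Since $\mu/B\to0$, the sum of \eqref{llt} at $x=t$ over $|k-k_n|\le z_0B/\mu$ is $1/\mu$ times a Riemann sum for the normal density, up to $o(1/\mu)$. It remains to show that the other $k$ contribute at most $(C/z_0+o(1))/\mu$ when $z_0\ge2$.

Let $k\in[k_n/2,2k_n]$ with $|k-k_n|>z_0B/\mu$, and put $d=|k\mu-t|\ge|k-k_n|\mu/2$. The event $S_k\le t-d/2$ contributes at most $Ce^{-d/2}/B$ to $\E f(S_k-t)$. If $t-d/2<S_k\le t$, then one of the two halves of the sum $S_k$ deviates from its mean by at least $d/4$. This has probability at most $CB^2/d^2$. Given that half, the expectation of $f(S_k-t)$ is at most $C/B$ by \eqref{llt}. Thus $\E f(S_k-t)\le CB/d^2$, and these terms add up to at most $C/(z_0\mu)$.

For $k\notin[k_n/2,2k_n]$, use $\nu^{*k}(t)\le e^{\theta t}\hat\nu(\theta)^k$ and \eqref{tilt} with $\eta=1/4$. These terms add up to at most $C(k_n+1/\delta)e^{t-cL}=o(e^t/\mu)$.
\end{proof}

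\begin{proof}[Proof of Theorem~\ref{clt}]
Put $\Psi_i=\hat\Pi_i(1)$ and $\epsilon_i=\mu^2\delta^{-3}\hat\Pi_i(2)/\Psi_i^2$. We may assume that $\mu\to\infty$ or that $\mu$ is bounded. We first show that $\epsilon_i$ is small.

If $\mu\to\infty$, take $A=1$. Then $m=1$, $\Pi_i=\nu$, $\delta\Psi_i=1$ and $\epsilon_i\le\mu^2e^{-c\mu}\to0$.

If $\mu$ is bounded, take $A$ large, and let constants depend on the bound for $\mu$. By \eqref{tail}, there is a constant $y_0$ with
\[
\nu(y_0)-1\ge\mu-\E[1+\xi;\xi>y_0]\ge\mu/2 .
\]
Hence $\Pi_i(y_0)\ge m(1+\mu/2)-\Lambda(T_m)$. By \eqref{meanvar} and Chebyshev's inequality, this is at least $m\mu/4$ for both balls, outside an event of probability $C/A$. We discard that event. Then $\delta\Psi_i\ge cA$, and $\epsilon_i\le C/(\delta\Psi_i)\le C/A$. By \eqref{exitexp}, also $\delta\Psi_i=\Op(1)$.

In both cases, choose $y_n$ with $1+\mu=o(y_n)$ and $y_n=o(B)$. For fixed $x\in\R$ put
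\[
t_x=\log\frac{\mu n}{\Psi_1\Psi_2}+x .
\]
Whp $|t_x-L|\le y_n$. Let $I=\{j\ge1:j\le k_n+zB/\mu\}$ with $z\in(-\infty,\infty]$. We claim that
\begin{equation}\label{intensity}
M_I(t_x)\toP e^x\Phi(z).
\end{equation}
In \eqref{Mj}, write the convolution as the integral of $\nu^{*(j-1)}(t_x-y-y')$ against $\Pi_1(dy)\Pi_2(dy')$. By \eqref{exitexp} and the bound on $V$, the region $\max\{y,y'\}>y_n$ contributes at most $Ce^x(\mu/\delta)\Xi e^{-cy_n}$, which tends to zero in probability. In the remaining region Lemma~\ref{renewal} applies uniformly. It shows that the terms $j>2k_n$ are negligible. For $j\le2k_n$ we have $(n-2m)_j/n^j\to1$, because $(mk_n+k_n^2)/n=O(L^2e^{-L})$. The lemma now gives
\[
M_I(t_x)=(\Phi(z)+o(1))\,\frac{e^{t_x}\Psi_1\Psi_2}{\mu n}+o_\P(1),
\]
which is \eqref{intensity}.

We apply Proposition~\ref{poisson} at $t=t_x$. By \eqref{intensity} and monotonicity in $x$, its main term converges in probability to $(1-e^{-e^x})\Phi(z)$. By \eqref{exitexp} and \eqref{intensity}, the terms $M_0(t_x)$ and $M(t_x)^3/n$ tend to zero. Lemma~\ref{renewal} gives $V_i(t)\le C\Psi_ie^t/\delta$ and $\hat V_i(2)\le C\hat\Pi_i(2)/\delta$, and therefore
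\[
\mathcal E(t_x)\le Ce^{2x}(\epsilon_1+\epsilon_2+\epsilon_1\epsilon_2).
\]
By \eqref{decomp}, $H_n-J_n=\Op(1/\delta)$, and $1/\delta=o(B/\mu)$. Let $n\to\infty$, then $A\to\infty$ if $\mu$ is bounded, and finally $x\to\infty$. Since $\Phi$ is continuous, we obtain
\[
\liminf\P(H_n\le k_n+zB/\mu)\ge\Phi(z).
\]
The same argument for the complement of $I$ gives the matching upper bound. Thus $(H_n-k_n)\mu/B$ is asymptotically standard normal. This is \eqref{clteq}, because $B^2/\mu^2=\sigma_n^2s_n^3L$ and $\log(n/s_n^3)-L=3\log(\mu/\delta)=o(B)$.
\end{proof}

\subsection{The very large $s_n$ case}

\begin{proof}[Proof of Theorem~\ref{regthm} (c)]
For the upper bound, let $m=\lceil An^{2/3}\rceil$. By Lemma~\ref{collision}, $W_n\le R_1(m)+R_2(m)$ with probability at least $1-C/A^3$. On this event, each vertex of the optimal path lies in the ball of size $m$ in $K_n$ around $1$ or around $2$. So $H_n$ is at most one plus the sum of the two heights, and Proposition~\ref{height} gives $H_n=\Op(n^{1/3})$.

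For the lower bound, it suffices to show that whp $H_n>n^{1/3}/a^2$ whenever $a=a_n\to\infty$ with $a\le\log n$. Put $\delta=an^{-1/3}$ and $m=\lceil A\delta^{-2}\rceil$. Since $\mu=O(n^{-1/3})$, we are in case (I). Let $k=\lceil8\delta^{-1}\log a\rceil$. By Lemma~\ref{scale}, there is a $t\le Cb(\delta)\log a$ such that
\[
me^{-\delta k/2}\nu^{*k}(t)\ge\tfrac12\delta^{-2}a^4\ge\delta n .
\]
Proposition~\ref{upper}, applied with $\delta/8$, gives $\P(Y_n>t)\le C/A$.

By \eqref{doubling}, $g(2t)\le C\delta(\log a)^p$. In particular $\nu(t)^j\le2$ for all $j\le1/(a\delta)$. By \eqref{Mj} and Proposition~\ref{exit} with $q=2$,
\[
\sum_{0\le j\le1/(a\delta)}M_j(t)\le M_0(t)+\frac{2\,\Pi_1(t)\Pi_2(t)}{a\delta n}=\Op\Big(\frac{(\log a)^{2p}}{a^3}\Big)\toP0 .
\]
As $1/(a\delta)=n^{1/3}/a^2$ and $A$ is arbitrary, the claim follows from \eqref{first}.
\end{proof}

\section{A distribution with every limit law}\label{sec:wild}

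The distribution in Theorem~\ref{wild} is assembled from blocks, each of which controls $H_n$ at one value of $n$.

\begin{lemma}\label{block}
Let $\pi$ be a probability law on $\{2,\dots,r+1\}$, and let $y,\eta>0$ and $q\in(0,1]$. For all large $n$ there are $y'\in(0,y/2)$ and an atomless measure $\chi$ on $(y',y)$ of mass $q-n^{-3}$ with the following property. If $F$ is continuous, $F(y')=n^{-3}$ and $dF=\chi$ on $(y',y)$, then the law of $H_n$ is within $\eta$ of $\pi$ in total variation.
\end{lemma}

\begin{proof}
Put $\tau=2r+1$, and rescale so that $y=\tau+2$. Take $y'=1$ and $d=\log n$, and fix $A$ with $e^{-A}<\eta$. The measure $\chi$ has three parts, each uniform on its intervals.
\begin{itemize}
\item It gives mass $d/n$ to $(1,1+1/n)$. Edges with such weights are called \emph{light}.
\item For $1\le j\le r$, it gives mass $A\pi_{j+1}/((j+1)d^j)$ to $(\tau-j,\tau-j+\frac12)$. Edges with such weights have \emph{type $j$}.
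\item The remaining mass, which is positive for large $n$, lies in $(\tau+1,\tau+2)$.
\end{itemize}

Whp no edge has weight below $1$. Consider paths from $1$ to $2$ of weight less than $\tau+1$. Such a path contains at most one edge that is not light. The expected number of such paths with only light edges is $O(d^\tau/n)$. A path with an edge of type $j$ has at most $j$ light edges, and the expected number of those with fewer than $j$ is $O(1/d)$. So whp every such path consists of one edge of some type $j$ and exactly $j$ light edges.

The light edges form an Erd\H os--R\'enyi graph with edge probability $(\log n)/n$. Whp the neighbourhoods of radius $r$ of vertices $1$ and $2$ in this graph are disjoint trees whose $i$th generations have $(1+o(1))d^i$ vertices. Thus $(1+o(1))(j+1)d^j$ pairs, with one vertex from each tree, have depths that add up to $j$. Given the light edges, the other weights are independent. The numbers of paths of types $1,\dots,r$ therefore converge to independent Poisson variables with means $A\pi_{j+1}$. The weights of these paths are $\tau+U/2+o(1)$ with independent uniform variables $U$, whatever their type.

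In the limit there is such a path with probability $1-e^{-A}$. Given this, the lightest one has $j+1$ edges with probability $\pi_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
Let $\pi^{(1)},\pi^{(2)},\dots$ list each finitely supported law on $\{2,3,\dots\}$ with rational masses infinitely often. Start with $y=q=1$. At stage $i$, apply Lemma~\ref{block} to $\pi^{(i)}$ with $\eta=1/i$ and a large $n_i>n_{i-1}$, and then replace $(y,q)$ by $(y',n_i^{-3})$. The resulting measures live on disjoint intervals and add up to a continuous distribution $F$ on $(0,1)$. For this $F$, the law of $H_{n_i}$ is within $1/i$ of $\pi^{(i)}$ for every $i$. This proves the first claim.

Every law on $\R$ is a weak limit of laws of the form $(H-a)/b$ with $H\in\{2,3,\dots\}$ and $a,b\to\infty$. The second claim follows by a diagonal argument. For the third, use the laws that give mass $1/2$ to each of $2$ and $r$, with $r\to\infty$.
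\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABHK} L.~Addario-Berry, A.~Brandenberger, J.~Hamdan and C.~Kerriou. Universal height and width bounds for random trees. arXiv:2105.03195.

\bibitem{ABGM17} L.~Addario-Berry, N.~Broutin, C.~Goldschmidt and G.~Miermont. The scaling limit of the minimum spanning tree of the complete graph. \emph{Ann. Probab.} 45 (2017), 3075--3144.

\bibitem{BH12} S.~Bhamidi and R.~van der Hofstad. Weak disorder asymptotics in the stochastic mean-field model of distance. \emph{Ann. Appl. Probab.} 22 (2012), 29--69.

\bibitem{BHH13} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Weak disorder in the stochastic mean-field model of distance II. \emph{Bernoulli} 19 (2013), 363--386.

\bibitem{BHH17} S.~Bhamidi, R.~van der Hofstad and G.~Hooghiemstra. Universality for first passage percolation on sparse random graphs. \emph{Ann. Probab.} 45 (2017), 2568--2630.

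\bibitem{BS89} R.~Boppana and J.~Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A} 50 (1989), 305--307.

\bibitem{BBCHS03} L.~A.~Braunstein, S.~V.~Buldyrev, R.~Cohen, S.~Havlin and H.~E.~Stanley. Optimal paths in disordered complex networks. \emph{Phys. Rev. Lett.} 91 (2003), 168701.

\bibitem{CLHS06} Y.~Chen, E.~L\'opez, S.~Havlin and H.~E.~Stanley. Universal behavior of optimal paths in weighted networks with general disorder. \emph{Phys. Rev. Lett.} 96 (2006), 068702.

\bibitem{DSS} F.~Daly, M.~Schulte and S.~Shneer. First passage percolation on Erd\H os--R\'enyi graphs with general weights. arXiv:2308.12149.

\bibitem{DK26} P.~S.~Dey and D.~Kim. Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234.

\bibitem{EGHN13} M.~Eckhoff, J.~Goodman, R.~van der Hofstad and F.~R.~Nardi. Short paths for first passage percolation on the complete graph. \emph{J. Stat. Phys.} 151 (2013), 1056--1088.

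\bibitem{EGHN20a} M.~Eckhoff, J.~Goodman, R.~van der Hofstad and F.~R.~Nardi. Long paths in first passage percolation on the complete graph I. Local PWIT dynamics. \emph{Electron. J. Probab.} 25 (2020). arXiv:1512.06152.

\bibitem{EGHN20b} M.~Eckhoff, J.~Goodman, R.~van der Hofstad and F.~R.~Nardi. Long paths in first passage percolation on the complete graph II. Global branching dynamics. \emph{J. Stat. Phys.} 181 (2020). arXiv:1512.06145.

\bibitem{Fel71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Second edition, Wiley, 1971.

\bibitem{Hay74} W.~K.~Hayman. The local growth of power series: a survey of the Wiman--Valiron method. \emph{Canad. Math. Bull.} 17 (1974), 317--358.

\bibitem{HHM01} R.~van der Hofstad, G.~Hooghiemstra and P.~Van Mieghem. First-passage percolation on the random graph. \emph{Probab. Engrg. Inform. Sci.} 15 (2001), 225--237.

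\bibitem{Jan99} S.~Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.} 8 (1999), 347--361.

\bibitem{Sel83} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.

\bibitem{Sto65} C.~Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36 (1965), 546--551.

\end{thebibliography}

\end{document}
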